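\documentclass[11pt,leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
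\newcommand{\hS}{\mathrm{hS}^1}
\newcommand{\tS}{\mathrm{tS}^1}
\newcommand{\tC}{\mathrm{tC}_p}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}

\title{A short computation of the syntomic cohomology\\ of the Adams summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hahn--Raksit--Wilson showed that, at every prime $p$, the mod $(p,v_1)$ syntomic cohomology of the Adams summand $\ell$ is a free $\F_p[v_2]$-module on $4p+4$ explicit generators. We give a simpler proof, starting from the definition of the motivic filtration. A single cover of $\THH(\ell)$ serves both to compute the filtration and to carry the Frobenius, and descent along it is split. The Frobenius is then read off from the $p$-series of a formal group law. The proof uses no flat descent, no $\E_\infty$-orientation of $\ell$, and no form of the Segal conjecture.
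\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ell$ be the connective Adams summand of $\mathrm{ku}_{(p)}$. For $p\ge5$, Ausoni and Rognes found that $V(1)_*\TC(\ell)$ is a finitely generated free $\F_p[v_2]$-module \cite{AuR}. Hahn, Raksit, and Wilson \cite{HRW} extended the motivic filtration of Bhatt--Morrow--Scholze \cite{BMS} to commutative ring spectra, and called the associated graded of the resulting filtration on $\TC$ \emph{syntomic cohomology}. Their main theorem is a form of the Ausoni--Rognes calculation that holds at all primes. The purpose of this paper is to prove that theorem by a more direct route.

\subsection{The theorem}

The definitions needed for the statement are recalled in \S\ref{conventions}.

\begin{theorem}[{\cite[Theorem 1.4.1]{HRW}}]\label{main}
Let $p$ be any prime. Then $\pi_*(\gr^*_\mot\TC(\ell)/(p,v_1))$ is a free $\F_p[v_2]$-module with the following basis, where $d$ ranges over $0<d<p$:
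\begin{enumerate}
\item $1$, in Adams weight $0$;
\item $\partial,\ \lambda_1,\ \lambda_2,\ t^d\lambda_1,\ t^{dp}\lambda_2$, in Adams weight $1$;
\item $\partial\lambda_1,\ \partial\lambda_2,\ \lambda_1\lambda_2,\ t^d\lambda_1\lambda_2,\ t^{dp}\lambda_1\lambda_2$, in Adams weight $2$;
\item $\partial\lambda_1\lambda_2$, in Adams weight $3$.
\end{enumerate}
Degrees are computed additively from $|\partial|=-1$, $|t|=-2$, and $|\lambda_i|=2p^i-1$.\footnote{Thus $|\lambda_1\lambda_2|=2p^2+2p-2$. In the version of \cite{HRW} that we consulted, the term $+2p$ is misprinted as $-2p$ in the degrees of $t^d\lambda_1\lambda_2$ and $t^{dp}\lambda_1\lambda_2$.} The class $v_2$ has Adams weight $0$ and degree $2p^2-2$.
\end{theorem}

\subsection{The proof and its relation to earlier work}

The proof in \cite{HRW} uses two covers of $\THH(\ell)$. One is built from cyclotomic bases and shows that the Frobenius respects the motivic filtration. The other is $\THH(\ell/\MU)$; it is used for the calculation, and requires constructing an $\E_\infty$-map $\MU\to\ell$. The two are compared by flat descent. The Frobenius is determined from the Segal conjecture for $\THH(\ell)$, by way of a comparison between mod $v_2$ prismatic cohomology and $\THH(\ell)^{\tC}$. Later work has widened the scope of the calculation, to Morava K-theory \cite{AKHW}, to $\BP\langle n\rangle$ \cite{AK}, and to $\mathrm{ku}$ \cite{Schrimpel}. These papers build on the foundations of \cite{HRW} and continue to work over $\MU$.

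We make three simplifications.
\begin{enumerate}
\item We use only the cover $\THH(\ell/T)$, where $T$ is a Thom spectrum with even $\E_\infty$-cells. One lifting lemma supplies the map $T\to\ell$, the Frobenius on the cover, and a \emph{splitting} of the cover over every even ring. Descent is then formal (Theorem \ref{descent}).
\item The generator $\mu$ of $\THH_{2p^2}(\ell;\F_p)$ satisfies $t\mu=v_2$, and $\varphi(t)$ is a multiple of $[p](t)=v_2t^{p^2}+\cdots$. Comparing leading terms shows that $\varphi(\mu)$ is a unit (Proposition \ref{phimu}). The class $\lambda_2$ is fixed by $\varphi$ because it is represented by the $p$th power of a cocycle for $\lambda_1$. These two observations replace the Segal conjecture and the comparison with $\THH(\ell)^{\tC}$.
\item We do not need the prismatic cohomology of $\ell$ or its Nygaard filtration. One spectral sequence, finite in each degree, gives the answer (Proposition \ref{modv2}).
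\end{enumerate}
Beyond general facts about Thom spectra, complex orientations, and cyclotomic spectra, we cite three calculations: the homology of Wilson spaces, the ring $\THH_*(\ell;\F_p)$, and the trace map on $K_{2p-1}(\Z)$. They are stated in Recollections \ref{wilson}, \ref{thh}, and \ref{trace}, and all three also underlie the original proof. We assume no result of \cite{HRW}. Their general theorems on the even filtration are neither needed nor reproved here.

Many of the ingredients are borrowed. The ring $T$ is the ring $\mathrm{MW}$ of \cite[\S3.2]{HRW}, and the idea of producing a Frobenius from its even cells is theirs. So is the cobar derivation of the differentials in \S\ref{sec-modv2}, which were first found in \cite{AuR}. Computing with the \v{C}ech nerve of a weakly initial object is familiar from crystalline cohomology. The Tor calculation in \S\ref{sec-cobar} is a variant of those in \cite[\S6.1]{HW}, \cite[\S2.2]{AKHW}, and \cite[\S2]{AK}. The description of $v_2$ and $t_1$ goes back to \cite[\S4]{AuR}, and we derive it using the double suspension of \cite[Appendix A]{HW}. Ausoni and Rognes obtain $\lambda_2$ from $\lambda_1$ by a power operation, and \cite{HRW} use the $p$th power of a cocycle to see that $\lambda_2$ is a permanent cycle. Proposition \ref{phimu} is modeled on the formulas for the Frobenius of $\F_p$ in \cite[\S IV.4]{NS}. Discarding a step of the Nygaard filtration is a standard device; see for instance \cite{AMMN}.

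\subsection{Conventions}\label{conventions}

All spectra are $p$-local, and $H_*$ denotes mod $p$ homology. A spectrum is \emph{even} if its odd homotopy groups vanish. Equivariance always refers to Borel $\mathrm S^1$-actions. We write $a\doteq b$ if $a$ is an $\F_p^\times$-multiple of $b$. Cyclotomic rings are $p$-typical, $p$-complete, bounded below $\E_\infty$-rings, in the sense of \cite{NS}. For such a ring $C$ there are ring maps
\[
\varphi,\can\colon C^{\hS}\to C^{\tS}\simeq (C^{\tC})^{\hS}.
\]

\begin{definition}[\cite{HRW}]\label{defn}
For a cyclotomic ring $A$, let $\mathcal C_A$ be the $\infty$-category of cyclotomic $A$-algebras that are even and have bounded $p$-power torsion. For $C\in\mathcal C_A$, put
\[
F^\star(C)=\fib\big(\varphi-\can\colon\tau_{\ge2\star}C^{\hS}\to\tau_{\ge2\star}C^{\tS}\big).
\]
From now on $A=\THH(\ell)^\wedge_p$, and $\fil^\star_\mot\TC(\ell)=\lim_{C\in\mathcal C_A}F^\star(C)$. An element of $\pi_n\gr^m_\mot$ has \emph{degree} $n$ and \emph{Adams weight} $2m-n$.
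\end{definition}

The associated graded is a module over $\gr^*_\ev\Sph$, whose homotopy is the Adams--Novikov $\mathrm E_2$-page. Reduction mod $(p,v_1)$ means tensoring with the iterated cofiber $\gr^*_\ev\Sph/(p,v_1)$, so it commutes with limits. If $E$ is an even $\E_\infty$-ring and $(p,v_1)$ is a regular sequence in $\pi_*E$, it turns $\pi_*E$ into the ordinary quotient $\pi_*E/(p,v_1)$, on which $v_2$ acts as usual. The ideal $(p,v_1)$ and the class of $v_2$ modulo it do not depend on an orientation, so ring maps preserve them.

We regard cosimplicial graded abelian groups as cochain complexes, with differential $\delta$. A class in $H^s$ of internal degree $2m$ has Adams weight $s$ and degree $2m-s$. For a coaugmented cosimplicial spectrum $Y\to Y^\bullet$ with $Y^0$ even, we write
\[
e\colon\pi_{2m-1}Y\to H^1(\pi_{2m}Y^\bullet)
\]
for the natural edge homomorphism of the descent spectral sequence.

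\section{A Thom spectrum with even cells}

In this section we construct the base ring $T$ and prove the lifting property on which descent will rest.

\subsection{The construction}

\begin{recollection}[{\cite[\S3]{Wilson}}]\label{wilson}
For $i>0$, the integral homology of $W_{2i}=\Omega^\infty\Sigma^{2i}\MU$ is a polynomial ring of finite type on generators of even degree.
\end{recollection}

\begin{construction}
Let $L$ be the tautological line bundle on $\mathbb{CP}^\infty$, and let $\MU\to\mathrm{ku}$ classify the orientation $\beta^{-1}(L-1)$. Let $T$ be the Thom $\E_\infty$-ring of the composite
\[
X:=\Sigma^2\MU\to\Sigma^2\mathrm{ku}\simeq\mathrm{bu}\xrightarrow{J}\mathrm{b}\gl_1\Sph .
\]
By the Thom isomorphism, $H_*T\cong H_*W_2$ is polynomial on even generators. The universal orientation $\mathbb{CP}^\infty\to W_2$ lifts the map $L-1\colon\mathbb{CP}^\infty\to\mathrm{BU}$. Passing to Thom spectra gives a complex orientation of $T$, and hence a homotopy ring map $\BP\to T$. We write $t\in\pi_{-2}T^{\hS}$ for the resulting $p$-typical orientation.
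\end{construction}

For an $\E_\infty$-ring $D$, the space $\Map(T,D)$ of $\E_\infty$-maps is the space of nullhomotopies of $X\to\mathrm{b}\gl_1\Sph\to\mathrm{b}\gl_1D$ \cite{ABGHR}.

\subsection{The lifting property}

\begin{lemma}\label{lift}
Let $D'\to D$ be a map of even $\E_\infty$-rings that is surjective on homotopy groups. Then every $\E_\infty$-map $T\to D$ lifts to $D'$.
\end{lemma}

\begin{proof}
The given map determines a map from $X$ to the fiber of $\mathrm{b}\gl_1D'\to\mathrm{b}\gl_1D$, and a nullhomotopy of that map gives a lift. For $n\ge2$, the $n$th homotopy group of the fiber is the kernel of $\pi_{n-1}D'\to\pi_{n-1}D$, which vanishes if $n$ is even. The cells of $X$ have even dimensions $\ge2$, so a nullhomotopy can be built cell by cell.
\end{proof}

Taking $D'=\ell$ and $D=0$ gives an $\E_\infty$-map $T\to\ell$, which we fix.

\begin{proposition}\label{extend}
Let $D$ be an even $\E_\infty$-ring with $\mathrm S^1$-action, and let $\THH(T)\to D$ be an equivariant $\E_\infty$-map.
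\begin{enumerate}
\item The map extends equivariantly along $\THH(T)\to T$, where $T$ has the trivial action.
\item Nonequivariantly, $D\otimes_{\THH(T)}T\simeq D\otimes\Sigma^\infty_+W_4$ as $D$-algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
By the universal property of $\THH$, (1) asks for a lift of $T\to D$ to $D^{\hS}$. The homotopy fixed point spectral sequence collapses, so $D^{\hS}$ is even and surjects onto $D$ in homotopy. Lemma \ref{lift} applies.

For (2), let $f\colon T\to D$ be an extension as in (1). For a $D$-algebra $D'$, the space of $D$-algebra maps $D\otimes_{\THH(T)}T\to D'$ is the fiber of
\[
\Map(T,D')\to\Map(\mathrm S^1,\Map(T,D'))
\]
over the constant loop at $f$. This fiber is $\Omega^2_f\Map(T,D')\simeq\Map(\Sigma^2X,\gl_1D')$, a functor of $D'$ that is corepresented by $D\otimes\Sigma^\infty_+W_4$. (Compare \cite{Schlichtkrull}.)
\end{proof}

\section{Hochschild homology}

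In this section we study the cosimplicial rings
\[
B^\bullet=\THH(\ell/T^{\otimes\bullet+1})^\wedge_p,\qquad M^\bullet=B^\bullet\otimes_\ell\F_p,\qquad G^\bullet=\pi_*M^\bullet .
\]
The first is the $p$-completed Amitsur complex of $A\to B^0$. The second is the Amitsur complex of $M\to M^0$, where $M=\THH(\ell;\F_p)$.

\subsection{Recollections on $\ell$}

The composite $\BP\to T\to\ell$ is a $p$-typical orientation, so it sends $v_1$ to a polynomial generator of $\pi_*\ell$. After subtracting a multiple of $v_1^{p+1}$ from $v_2$, we may assume that it sends $v_2$ to zero.

The map $H_*\BP\to H_*\ell$ is an inclusion of subalgebras of the dual Steenrod algebra. Write $\xi_1,\xi_2,\tau_2\in H_*\ell$ for the conjugate Milnor generators of degrees $2p-2$, $2p^2-2$, and $2p^2-1$; at $p=2$ these symbols stand for $\bar\xi_1^2,\bar\xi_2^2,\bar\xi_3$. The classes $\xi_1$ and $\xi_2$ come from $H_*\BP$, and each of $\xi_1$ and $\tau_2$ spans $H_*\ell$ in its degree. The circle action gives an operator $\sigma\colon H_*\ell\to H_{*+1}\THH(\ell)\to\pi_{*+1}M$.

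\begin{recollection}[{\cite{MS}, \cite[Theorem 5.12]{AnR}}]\label{thh}
At every prime,
\[
\pi_*M=\F_p[\mu]\otimes\Lambda(\lambda_1,\lambda_2),\qquad \lambda_i=\sigma\xi_i,\quad\mu=\sigma\tau_2 .
\]
Let $Q$ be the Dyer--Lashof operation that is the $p$th power in degree $2p$, namely $Q^p$ for $p$ odd and $Q^4$ for $p=2$. Then $Q\lambda_1\doteq\lambda_2$, because $Q\xi_1\doteq\xi_2$ \cite[\S III.2]{BMMS} and $\sigma$ commutes with Dyer--Lashof operations \cite[Proposition 5.9]{AnR}.
\end{recollection}

\subsection{The cobar complex}\label{sec-cobar}

\begin{proposition}\label{cobar}
Each $M^n$ is even, and $\mu$ is a nonzerodivisor in $G^n$. Moreover
\[
H^*(G^\bullet)=\F_p[\mu]\otimes\Lambda(\lambda_1,\lambda_2),
\]
where $\mu\in H^0$ is the image of $\mu\in\pi_*M$, and $\lambda_i\in H^1$ denotes $e(\lambda_i)$.
\end{proposition}

\begin{proof}
Let $V$ be the span of the classes $\sigma y$, as $y$ runs through polynomial generators of $H_*T$. The K\"unneth spectral sequence for $\THH(T;\F_p)=\F_p\otimes_{\F_p\otimes T}\F_p$ is exterior on $V$ and collapses. Squares of elements of $V$ vanish, since filtration $\le1$ is zero in positive even degrees. So $\THH_*(T;\F_p)=\Lambda(V)$.

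Now $M^n=M\otimes_{\THH(T^{\otimes n+1};\F_p)}\F_p$, so there is a K\"unneth spectral sequence
\[
\Tor^n_w:=\Tor_w^{\Lambda(V)^{\otimes n+1}}(\pi_*M,\F_p)\Longrightarrow G^n,
\]
natural in $[n]$. Put $k=\F_p[\mu]$ and $U=k\{\lambda_1,\lambda_2\}$. Then $U$ is the odd part of $\pi_*M=\Lambda_k(U)$. Grade all these exterior algebras by word length. The map $k\otimes V^{\oplus n+1}\to U$ is onto, because $\xi_1$ and $\xi_2$ lift to $H_*T$. It therefore splits, with free kernel $K$, and
\[
\Tor^n_*\cong\Tor_*^{\Lambda_k(K)}(k,k)
\]
is the divided power $k$-algebra on the suspension of $K$. Thus $\Tor^n_w$ is free over $k$ and is concentrated in word length $w$. In particular it lies in even total degrees, and the spectral sequence collapses. This proves the first sentence.

The groups $\Tor^\bullet_*$ are the homology of the bar complex with terms $\pi_*M\otimes(J^\bullet)^{\otimes q}$, where $J^\bullet$ is the augmentation ideal of $\Lambda(V)^{\otimes\bullet+1}$. The cosimplicial vector space $J^\bullet$ is acyclic, and hence so are its positive tensor powers. The total complex therefore has cohomology $\pi_*M$, coming from $q=0$. In word length $w$, only $q\le w$ occur, and the bar homology is concentrated in $q=w$. It follows that $H^s(\Tor^\bullet_w)$ vanishes for $s\ne w$, and for $s=w$ is the word length $w$ part of $\pi_*M$.

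In the spectral sequence $H^s(\Tor_w^\bullet)\Rightarrow H^s(G^\bullet)$ of the K\"unneth filtration, differentials raise $s$ and lower $w$, so they vanish. Hence $H^s(G^\bullet)$ is isomorphic, degree by degree, to the word length $s$ part of $\pi_*M$.

Finally, the descent spectral sequence $H^*(G^\bullet)\Rightarrow\pi_*M$ converges, as $M\to M^0$ has $1$-connective fiber. It collapses by counting dimensions. Each $\pi_jM$ has dimension at most one, so every monomial in $\mu,\lambda_1,\lambda_2$ has filtration exactly its word length. This gives the ring structure.
\end{proof}

\begin{corollary}\label{even}
The spectra $B^n/p$ and $B^n$ are even, and $\pi_*B^n$ is $p$-torsion-free.
\end{corollary}

\begin{proof}
We know that $B^n/(p,v_1)=M^n$ is even. As $B^n/p$ is bounded below, it is even too. As $B^n$ is $p$-complete, the remaining claims follow.
\end{proof}

In a cosimplicial commutative $\F_p$-algebra, the levelwise $p$th power is a map of cochain complexes. So $[y]\mapsto[y^p]$ is a natural operation on cohomology.

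\begin{lemma}\label{power}
If $y\in G^1$ is a cocycle representing $\lambda_1$, then $[y^p]\doteq\lambda_2$.
\end{lemma}

\begin{proof}
The edge map $e$ is computed by lifting to $\fib(M\to M^0)$ and applying
\[
\fib(M\to M^0)\to\fib(\mathrm{Tot}_1M^\bullet\to M^0)\simeq\Omega\fib(M^1\to M^0).
\]
These are maps of nonunital $\E_\infty$-$\F_p$-algebras, and Dyer--Lashof operations commute with looping. Hence $e(Q\lambda_1)\doteq[Qy]$. Since $y$ has internal degree $2p$, we have $Qy=y^p$.
\end{proof}

\subsection{The classes $v_2$ and $t_1$}

Let $Y$ be an even equivariant $T$-module. We use the following standard consequences of the orientation. The group $\pi_*Y^{\hS}$ is even, $t$-torsion-free, and $t$-adically complete in each degree. Reducing it mod $t$ gives $\pi_*Y$, and inverting $t$ gives $\pi_*Y^{\tS}$. The Gysin sequence identifies $Y^{\tC}$ with the cofiber of $[p](t)$ on $Y^{\tS}$.

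\begin{notation}
Applying this to $B^n$, $B^n/p$, and $B^n/(p,v_1)$ shows that $(p,v_1)$ is a regular sequence in the homotopy of $(B^n)^{\hS}$ and of $(B^n)^{\tS}$. Put
\[
N^\bullet=\pi_*(B^\bullet)^{\hS}/(p,v_1),\qquad P^\bullet=\pi_*(B^\bullet)^{\tS}/(p,v_1).
\]
Elements of $N^0$ are regarded as elements of $N^n$ through the zeroth vertex. Then $N^\bullet$ is $t$-torsion-free and $t$-adically complete, $N^\bullet/t=G^\bullet$, and $P^\bullet=N^\bullet[t^{-1}]$. Since $G^\bullet$ vanishes in negative internal degrees,
\begin{equation}\label{bound}
\text{every element of $P^n$ of internal degree $2m$ lies in $t^{-m}N^n$.}
\end{equation}
\end{notation}

The map $\BP\to T$ gives elements $v_2\in N^0$ and $t_1\in N^1$. The usual formulas for the $p$-series and for the two orientations of $\BP\otimes\BP$ \cite[Appendix A2]{Ravenel} become, modulo $(p,v_1)$,
\begin{equation}\label{fgl}
[p](t)\equiv v_2t^{p^2}\pmod{t^{p^2+2}},\qquad \delta t\equiv\pm t_1t^p\pmod{t^{p+2}}.
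\end{equation}

\begin{proposition}\label{suspension}
\leavevmode
\begin{enumerate}
\item The class $v_2\in N^0$ is divisible by $t$, and $v_2/t$ reduces to a unit multiple of $\mu\in G^0$.
\item We have $t_1=tx$, where $x\in N^1$ reduces to a cocycle in $G^1$ with $[x]\doteq\lambda_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\to\ell$ be an $\E_\infty$-map with fiber $I_S$. Put $Y_S=\THH(\ell/S)^\wedge_p$ and $Y'_S=\fib(Y_S^{\hS}\to Y_S)$. The composite $S\to Y_S^{\hS}\to Y_S$ factors through $\ell$, naturally in $S$, so we obtain maps
\[
I_S\to Y'_S\simeq \mathrm{map}(S^{\mathbb C},Y_S)^{\hS}\to\Sigma^{-2}Y_S .
\]
Call the composite $\sigma^2$. The connecting map $\Sigma^{-1}Y_S\to Y'_S\to\Sigma^{-2}Y_S$ is given by the circle action. Therefore, in homology, $\sigma^2$ takes the boundary in $H_*I_S$ of a class $y\in H_{*+1}\ell$ to $\pm\sigma y$. When $S=T^{\otimes n+1}$, we have $\pi_*Y'_S=t\cdot\pi_*(B^n)^{\hS}$, and the map to $\pi_{*+2}B^n$ divides by $t$ and then reduces mod $t$.

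(1) The class $v_2$ lifts to a generator of the lowest homotopy group of $\fib(\BP\to\ell)$. The Hurewicz image of this lift is nonzero. Since $H_*\BP\to H_*\ell$ is injective, it is the boundary of a unit multiple of $\tau_2$. Mapping to $I_T$, we find that $v_2$ is divisible by $t$, and that $v_2/t$ reduces to a unit multiple of $\sigma\tau_2=\mu$.

(2) Lift $\alpha_1\in\pi_{2p-3}\Sph$ (that is, $\eta$ if $p=2$) to $z\in\pi_{2p-3}I_\Sph$. This is the lowest homotopy group of $I_\Sph$, and $z$ is not divisible by $p$. So the Hurewicz image of $z$ is the boundary of a unit multiple of $\xi_1$, and $\sigma^2z$ maps to a unit multiple of $\lambda_1\in\pi_*M$.

Now apply the edge map of $Y'_\Sph\to Y'_{T^{\otimes\bullet+1}}$ to the image of $z$. This gives a class $a\in H^1(tN^\bullet)$ of internal degree $2p-2$. By naturality of $e$, division by $t$ takes $a$ to a unit multiple of $\lambda_1\in H^1(G^\bullet)$. Also by naturality, the image of $a$ in $H^1(N^\bullet)$ is $e(\alpha_1)\doteq[t_1]$, since $t_1$ detects $\alpha_1$ in the Adams--Novikov spectral sequence.

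The cocycle $t_1$ lies in $tN^1$, because it is killed by $T\otimes T\to T\to\ell$. The map $H^1(tN^\bullet)\to H^1(N^\bullet)$ is injective in internal degree $2p-2$, because $H^0(G^\bullet)$ vanishes there. Hence $a\doteq[t_1]$ already in $H^1(tN^\bullet)$, which proves the claim.
\end{proof}

We rescale $\mu$ and also write $\mu=v_2/t\in N^0$. By Proposition \ref{cobar}, $(t,\mu)$ is a regular sequence in $N^n$. As $N^n$ is $t$-adically separated, so is $(\mu,t)$. In particular $v_2=t\mu$ is a nonzerodivisor in $N^n$ and in $P^n$.

\section{The motivic filtration}

We now show that $B^\bullet$ computes the filtration of Definition \ref{defn}, and we evaluate the Frobenius on $\mu$, $\lambda_1$, and $\lambda_2$.

\subsection{Split descent}

\begin{theorem}\label{descent}
The map $A\to B^0$ refines to a map of cyclotomic rings, and
\[
\fil^\star_\mot\TC(\ell)\simeq\lim_\Delta F^\star(B^\bullet).
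\]
Consequently, $\pi_*(\gr^*_\mot\TC(\ell)/(p,v_1))$ is the cohomology of the complex
\[
\Syn=\fib(\varphi-\can\colon N^\bullet\to P^\bullet).
\]
\end{theorem}

\begin{proof}
Since $\pi_*B^0$ is even and $p$-torsion-free, the Tate spectral sequence shows that $(B^0)^{\tC}$ is even. By Proposition \ref{extend}(1), the equivariant map
\[
\THH(T)\to A\xrightarrow{\varphi}A^{\tC}\to(B^0)^{\tC}
\]
extends over $T$. The target is $p$-complete, so this defines a Frobenius on $B^0=(A\otimes_{\THH(T)}T)^\wedge_p$ compatible with that of $A$. The Amitsur complex $B^\bullet$ is then a cosimplicial object of $\mathcal C_A$.

For $C\in\mathcal C_A$, put $C^\bullet=(C\otimes_AB^\bullet)^\wedge_p$. By Proposition \ref{extend}(2) and Recollection \ref{wilson}, $C\otimes\Sigma^\infty_+W_4^{\times n+1}$ is a sum of nonnegative even shifts of $C$, with each shift occurring finitely often. As $C$ is bounded below, this sum is already $p$-complete, and so it is $C^n$. In particular $C^n\in\mathcal C_{B^n}$.

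By Proposition \ref{extend}(1), the map $C\to C^0$ has an equivariant $\E_\infty$-retraction. So $C\to C^\bullet$ is split as a coaugmented cosimplicial object of equivariant rings. The functors $\tau_{\ge2\star}(-)^{\hS}$ and $\tau_{\ge2\star}(-)^{\tS}$ therefore take it to limit diagrams, and hence so does $F^\star$. (The retraction need not be cyclotomic.) It follows that
\[
\lim_{C\in\mathcal C_A}F^\star(C)\simeq\lim_{[n]\in\Delta}\ \lim_{C\in\mathcal C_A}F^\star(C^n).
\]
The functor $\mathcal C_A\to\mathcal C_{B^n}$ sending $C$ to $C^n$ is left adjoint to the forgetful functor, and restriction along a left adjoint does not change limits. Since $B^n$ is initial in $\mathcal C_{B^n}$, the inner limit is $F^\star(B^n)$.

The last assertion follows on passing to associated graded objects and reducing mod $(p,v_1)$.
\end{proof}

\subsection{The Frobenius}

\begin{proposition}\label{phimu}
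We have $\varphi(\mu)=wt^{-p^2}$ for a unit $w\in N^0$. Consequently $\varphi(t)=w^{-1}t^{p^2}v_2$.
\end{proposition}

\begin{proof}
By \eqref{bound}, $\varphi(\mu)=wt^{-p^2}$ for some $w\in N^0$ of internal degree $0$. Since $t$ maps to zero in $\pi_*B^0$, the class $\varphi(t)$ maps to zero in $\pi_*(B^0)^{\tC}$. By the Gysin sequence $\varphi(t)=w'\cdot[p](t)$, where $w'$ has internal degree $0$ and so lies in $N^0$. Using \eqref{fgl}, we get
\[
t\mu=v_2=\varphi(v_2)=\varphi(t)\varphi(\mu)=ww'\,t^{-p^2}[p](t)\equiv ww'\,t\mu\pmod{t^2}.
\]
Thus $ww'\equiv1$ mod $t$, and $w$ is a unit by completeness. The formula for $\varphi(t)$ follows from $\varphi(t)\varphi(\mu)=v_2$.
\end{proof}

\begin{recollection}\label{trace}
For every prime $p$, the trace map $K_{2p-1}(\Z)\to\THH_{2p-1}(\Z)\cong\Z/p$ is surjective. This is a theorem of B\"okstedt; see \cite{Rognes}. Also, $K_{2p-1}(\ell)\to K_{2p-1}(\Z_{(p)})$ is surjective, because $\ell\to\Z_{(p)}$ is $(2p-2)$-connected and K-theory raises the connectivity of such a map by one \cite[\S1]{Waldhausen}.
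\end{recollection}

\begin{proposition}\label{philambda}
The classes $\lambda_1,\lambda_2\in H^1(G^\bullet)$ lift to classes in $H^1(N^\bullet)$ on which $\varphi$ and $\can$ agree.
\end{proposition}

\begin{proof}
By Recollection \ref{trace}, some element of $K_{2p-1}(\ell)$ has nonzero trace in $\THH_{2p-1}(\Z_{(p)};\F_p)$, and hence in $\pi_{2p-1}M=\F_p\{\lambda_1\}$. The cyclotomic trace of a suitable multiple is an element of $\pi_{2p-1}A^{\hS}$ that lifts $\lambda_1$ and on which $\varphi$ and $\can$ agree. Applying $e$ gives the required lift $[y]\in H^1(N^\bullet)$ of $\lambda_1$. Since $\varphi$ and $\can$ are maps of cosimplicial $\F_p$-algebras, they also agree on $[y^p]$. By Lemma \ref{power}, this class lifts a unit multiple of $\lambda_2$.
\end{proof}

We denote these lifts again by $\lambda_1$ and $\lambda_2$, and abbreviate $\Lambda=\Lambda(\lambda_1,\lambda_2)$.

\section{Syntomic cohomology}

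It remains to compute the cohomology of $\Syn$. We do so first modulo $v_2$, and then show that $v_2$ acts freely.

\subsection{The calculation modulo $v_2$}\label{sec-modv2}

\begin{proposition}\label{modv2}
The classes listed in Theorem \ref{main} form an $\F_p$-basis of $H^*(\Syn/v_2)$.
\end{proposition}

\begin{proof}
Put $\bar N=N^\bullet/v_2$ and $\bar P=P^\bullet/v_2=(N^\bullet/\mu)[t^{-1}]$. Filter $\bar P$ by the subcomplexes $\bar P^{\ge j}=t^j(N^\bullet/\mu)$. The map $\can$ carries $t\bar N=tN^\bullet/t\mu N^\bullet$ isomorphically onto $\bar P^{\ge1}$. The map $\varphi$ kills $t\bar N$, by Proposition \ref{phimu}. Dividing by these two subcomplexes, we obtain
\[
\Syn/v_2\simeq\fib(\varphi-\can\colon G^\bullet\to R),\qquad R:=\bar P/\bar P^{\ge1}.
\]
By \eqref{bound}, the induced filtration of $R$ is finite in each internal degree.

\emph{The cohomology of $R$.} The associated graded of $\bar P$ is $(G^\bullet/\mu)[t^{\pm1}]$. By Proposition \ref{cobar}, the spectral sequences of $\bar P$ and $R$ therefore begin with
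\[
\mathrm E_1(\bar P)=\F_p[t^{\pm1}]\otimes\Lambda,\qquad\mathrm E_1(R)=\F_p[t^{-1}]\otimes\Lambda .
\]
The former is multiplicative and maps to the latter, and $\lambda_1,\lambda_2$ are permanent cycles by Proposition \ref{philambda}. A differential $d_r$ raises the exponent of $t$ by $r$, raises Adams weight by one, and lowers degree by one. As $|\lambda_i|=2p^i-1$, only $d_p$ and $d_{p^2}$ can be nonzero.

From \eqref{fgl} and Proposition \ref{suspension}(2),
\[
\delta t\equiv\pm xt^{p+1}\pmod{t^{p+2}},\qquad \delta(t^p)=(\delta t)^p\equiv\pm x^pt^{p^2+p}\pmod{t^{p^2+2p}}.
\]
With Lemma \ref{power} and the Leibniz rule, this gives, for $\omega\in\Lambda$ and $j\in\Z$,
\begin{equation}\label{differentials}
d_p(t^j\omega)\doteq j\,t^{j+p}\lambda_1\omega,\qquad d_{p^2}(t^{jp}\omega)\doteq j\,t^{jp+p^2}\lambda_2\omega .
\end{equation}
The same formulas hold for $R$, with positive powers of $t$ read as zero. Thus
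\[
\mathrm E_{p+1}(R)=\big(\F_p[t^{-p}]\otimes\Lambda\big)\oplus\F_p\{t^{-d},\,t^{-d}\lambda_2\mid0<d<p\}.
\]
The second summand supports no $d_{p^2}$, as the target would involve a positive power of $t$. Hence
\[
\mathrm E_\infty(R)=\big(\F_p[t^{-p^2}]\otimes\Lambda\big)\oplus\F_p\{t^{-d},\,t^{-d}\lambda_2,\,t^{-dp},\,t^{-dp}\lambda_1\mid0<d<p\}.
\]

\emph{The map $\varphi-\can$.} Since $t\mu$ is a cocycle and $\delta t$ is divisible by $t^2$, the element $\delta\mu$ is divisible by $t\mu$. So $\mu$ is a cocycle in $\bar N$, and each basis element $\mu^j\omega$ of $H^*(G^\bullet)$ lifts to the corresponding product in $H^*(\bar N)$.

If $j=0$, then $\varphi-\can$ kills this product, by Proposition \ref{philambda}. If $j>0$, then $\can$ kills it, since $\mu=0$ in $\bar P$. In that case its image under $\varphi$ is $\varphi(\mu)^j\omega$, which is detected by a unit multiple of $t^{-jp^2}\omega$, by Proposition \ref{phimu}.

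The kernel of $H^*(G^\bullet)\to H^*(R)$ is therefore $\Lambda$. The cokernel has a basis consisting of the four monomials of $\Lambda$ and classes detected by $t^{-d}$, $t^{-d}\lambda_2$, $t^{-dp}$, and $t^{-dp}\lambda_1$.

\emph{Names.} The connecting map $\partial\colon H^s(R)\to H^{s+1}(\Syn/v_2)$ raises Adams weight by one and lowers degree by one. The kernel and the first part of the cokernel contribute $\Lambda\oplus\partial\Lambda$. For a class $r$ in the second part, the image of $\partial r$ in $H^*(\bar N)$ is represented, up to sign, by the coboundary of a lift of $r$ to $\bar P$. By \eqref{differentials}, the leading terms of these coboundaries are, up to units,
\[
t^{p-d}\lambda_1,\qquad t^{p-d}\lambda_1\lambda_2,\qquad t^{(p-d)p}\lambda_2,\qquad t^{(p-d)p}\lambda_1\lambda_2,
\]
respectively. We name the classes $\partial r$ by these leading terms, which have the same weights and degrees. Replacing $d$ by $p-d$ gives the list in Theorem \ref{main}.
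\end{proof}

\begin{remark}
By \eqref{differentials}, $\mathrm E_\infty(\bar P)=\F_p[t^{\pm p^2}]\otimes\Lambda$. The proof therefore also shows that $\varphi$ induces an isomorphism $H^*(G^\bullet)[\mu^{-1}]\cong H^*(\bar P)$. This graded form of the Segal conjecture is here a consequence of the calculation, whereas in \cite{HRW} it is an input.
\end{remark}

\subsection{Freeness over $\F_p[v_2]$}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\Syn$ is acyclic in internal degrees $2m<0$. In such a degree, \eqref{bound} shows that $\can\colon N^n\to P^n$ is bijective and that every element is divisible by $t$. Consider an element $t^ja$ with $j\ge1$ and $a\in N^n$ of internal degree $2m+2j$. Proposition \ref{phimu} and \eqref{bound} give
\[
\varphi(t^ja)\in t^{j(p^2+1)}\,t^{-m-j}N^n\subseteq t^{j+1}N^n .
\]
So $\varphi$ raises the $t$-adic filtration, and $\varphi-\can$ is bijective by completeness.

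Thus each $H^s(\Syn)$ is bounded below in degree. Since $H^s(\Syn)/v_2$ embeds in $H^s(\Syn/v_2)$, the group $H^s(\Syn)$ vanishes below the lowest degree of $H^s(\Syn/v_2)$. In particular it is zero for $s\ge4$. By Proposition \ref{modv2}, the extreme degrees of $H^s(\Syn/v_2)$ are as follows.
\[
\begin{array}{c|cccc}
s&0&1&2&3\\\hline
\text{lowest}&0&-1&2p-2&2p^2+2p-3\\
\text{highest}&0&2p^2-1&2p^2+2p-2&2p^2+2p-3
\end{array}
\]
The connecting map $H^s(\Syn/v_2)\to H^{s+1}(\Syn)$ lowers degree by $2p^2-1$. For $s=0,1,2$, its image lies in degrees at most $1-2p^2$, $0$, and $2p-1$, respectively. In each case this is below the lowest degree in weight $s+1$. So all the connecting maps vanish.

It follows that $v_2$ acts injectively on $H^*(\Syn)$, with quotient $H^*(\Syn/v_2)$. Being bounded below, $H^*(\Syn)$ is free over $\F_p[v_2]$ on any lifts of the basis in Proposition \ref{modv2}. By Theorem \ref{descent}, it is the mod $(p,v_1)$ syntomic cohomology of $\ell$.
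\end{proof}

\begin{thebibliography}{ABGHR14}\small

\bibitem[ABGHR14]{ABGHR} M. Ando, A. J. Blumberg, D. Gepner, M. J. Hopkins, and C. Rezk, \emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, J. Topol. 7 (2014).

\bibitem[AK26]{AK} G. Angelini-Knoll, \emph{Syntomic cohomology of truncated Brown--Peterson spectra}, arXiv:2602.14380.

\bibitem[AKHW24]{AKHW} G. Angelini-Knoll, J. Hahn, and D. Wilson, \emph{Syntomic cohomology of Morava K-theory}, arXiv:2410.07048.

\bibitem[AnR05]{AnR} V. Angeltveit and J. Rognes, \emph{Hopf algebra structure on topological Hochschild homology}, Algebr. Geom. Topol. 5 (2005).

\bibitem[AMMN22]{AMMN} B. Antieau, A. Mathew, M. Morrow, and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[AuR02]{AuR} C. Ausoni and J. Rognes, \emph{Algebraic K-theory of topological K-theory}, Acta Math. 188 (2002).

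\bibitem[BMS19]{BMS} B. Bhatt, M. Morrow, and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[BMMS86]{BMMS} R. R. Bruner, J. P. May, J. E. McClure, and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[HRW22]{HRW} J. Hahn, A. Raksit, and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[HW22]{HW} J. Hahn and D. Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. 196 (2022).

\bibitem[MS93]{MS} J. E. McClure and R. E. Staffeldt, \emph{On the topological Hochschild homology of $bu$, I}, Amer. J. Math. 115 (1993).

\bibitem[NS18]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

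\bibitem[Rav86]{Ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Rog98]{Rognes} J. Rognes, \emph{Trace maps from algebraic K-theory to the integers (after Marcel B\"okstedt)}, J. Pure Appl. Algebra 125 (1998).

\bibitem[Sch11]{Schlichtkrull} C. Schlichtkrull, \emph{Higher topological Hochschild homology of Thom spectra}, J. Topol. 4 (2011).

\bibitem[Sch26]{Schrimpel} D. Schrimpel, \emph{The mod $(p,v_1)$ syntomic cohomology of $ku$}, arXiv:2612.08918.

\bibitem[Wal78]{Waldhausen} F. Waldhausen, \emph{Algebraic K-theory of topological spaces, I}, Proc. Sympos. Pure Math. 32, Amer. Math. Soc., 1978.

\bibitem[Wil73]{Wilson} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology, I}, Comment. Math. Helv. 48 (1973).

\end{thebibliography}

\end{document}
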